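\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
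\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fra}{\mathfrak a}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Qb}{\overline{\bbQ}}

\title{A short proof of the modularity of $\GL_2(\bbF_p)$-representations over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Allen, Khare and Thorne on the modularity of mod 2, mod 3 and mod 5 Galois representations over CM fields. Their automorphy lifting theorem for residually dihedral 2-adic representations is replaced by a chain of congruences between four hypergeometric abelian varieties. The one 2-adic link in this chain has large residual image and involves no change of level. We deduce that a positive proportion of elliptic curves over every CM field are modular.
\end{abstract}
\tableofcontents

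\section{Introduction}

The purpose of this paper is to simplify the proof of the residual modularity theorem of Allen, Khare and Thorne \cite{AKT}. Let $K$ be a CM field, by which we always mean a totally imaginary one. An elliptic curve over $K$ without complex multiplication is called modular if its $L$-function is that of a regular algebraic cuspidal automorphic representation of $\GL_2(\bbA_K)$. A Tate curve is an elliptic curve with split multiplicative reduction. The theorem is the following.

\begin{theorem}[{\cite[Theorem 9.17]{AKT}}]\label{main}
Let $K$ be a CM field with $\zeta_5\notin K$. Let $(p,q)$ be one of $(2,5)$, $(3,5)$, $(5,3)$, and let $\rb:G_K\to\GL_2(\bbF_p)$ be continuous with cyclotomic determinant. Suppose that at each place $v|q$, the restriction $\rb|_{G_{K_v}}$ is realized on the $p$-torsion of a Tate curve over $K_v$. Then $\rb\cong\rb_{E,p}$ for a modular elliptic curve $E$ over $K$ which is a Tate curve at each $v|q$.
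\end{theorem}

This contains \cite[Theorem 1.2]{AKT}. When $p=5$, our proof does not need the hypothesis $\zeta_5\notin K$. We can also remove it from the main application, \cite[Theorems 1.1 and 10.1]{AKT}.

\begin{theorem}[Theorem \ref{density}]
Over any CM field, a positive proportion of elliptic curves are modular.
\end{theorem}

Over a totally real field, residual modularity at 3 comes from the Langlands--Tunnell theorem and a congruence between weights 1 and 2. No such congruence is known over a CM field. The route taken in \cite{AKT} passes to an elliptic curve whose 2-torsion descends to a totally real field. Since that 2-torsion is dihedral, the Taylor--Wiles method does not apply to it directly, and most of \cite{AKT} is spent on a 2-adic theorem of Skinner--Wiles type. Its proof involves Hida families, simultaneous patching at several primes of dimension one, Pink's theorem on compact subgroups, estimates of connectedness dimension and a bound for the Leopoldt defect. The later modularity theorems of Caraiani--Newton \cite[\S\S 6--7]{CN} and OpenAI \cite{OAI} rest on the residual modularity proved in this way. (A further preprint on the subject, by Le Hung, is known to us only through \cite[Remark 1.1]{MPV}.)

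We use none of those tools at the prime 2. For $\alpha,\beta\in\bbQ-\bbZ$, let $A(\alpha,\beta)_t$ be the abelian variety attached to the hypergeometric function ${}_2F_1(\alpha,\beta;1;t)$. Given an elliptic curve $E$, put $s=j(E)/1728$ and $t=(4s-1)^3/(27s)$. At this value of $t$ there are congruences, the last one up to twist,
\[
A(\tfrac18,\tfrac38)\ \overset{7}{\equiv}\ A(\tfrac18+\tfrac17,\tfrac38+\tfrac27)\ \overset{2}{\equiv}\ A(\tfrac14+\tfrac17,\tfrac14+\tfrac27)\ \overset{7}{\equiv}\ A(\tfrac14,\tfrac14)\ \overset{3}{\equiv}\ E.
\]
The mod 3 representation of the first term is induced from $K(\sqrt{s-1})$. If this is a CM quadratic extension of $K$, a Hecke character gives a cohomological lift, and modularity travels from left to right. The sevenths are there to make the projective mod 2 image equal to $\PGL_2(\bbF_8)$. Moreover, the two sides of the mod 2 congruence degenerate at the same places, so the simplest form of patching is enough for that link. Finally, making $K(\sqrt{s-1})$ a CM field without changing $E[3]$ amounts to finding a point on a curve of genus 1. We find one after two quartic extensions.

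Two substantial results are quoted. The first is the construction, with local-global compatibility, of the Galois representations attached to torsion classes \cite{ACC}, which is also the starting point of \cite{AKT}. The second is the automorphy lifting theorem for odd primes \cite[Theorem 5.2]{CN}, which takes the place of \cite[Theorem 8.1]{AKT}. Its proof follows \cite[\S 5 and Appendix A]{AKT} in the treatment of small odd primes, and we claim no simplification of that part of the theory. It assumes residual automorphy, and depends on neither the 2-adic lifting theorem nor the residual modularity results of \cite{AKT}.

Several ideas are borrowed. Chains of congruences between hypergeometric families are due to Darmon \cite{Dar}; see also \cite{GPR}. An auxiliary prime is inserted to enlarge a residual image in \cite{OAI}, where degenerations are also used to control local types, and in \cite{MPV}. Patching at 2 with insoluble image goes back to Dickinson \cite{Dic}. We use the method of Calegari--Geraghty \cite{CG}, and we connect local points in the manner of \cite{BLGGT}. Totally real quartic points are used for prime switching in \cite{FLS}. From \cite{AKT} we take three ideas: roots of $a/a^c$ generate CM fields; one class can be left in the 2-adic dual Selmer group; and the theorem can be finished by switching between 3 and 5. We prove what we need of each.

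\subsection*{Structure of this paper}

Section \ref{sec_groups} contains three lemmas on subgroups of $\PGL_2$. We prove the 2-adic lifting theorem in \S\ref{sec_TW}, and recall the theorem for odd primes in \S\ref{sec_odd}. The hypergeometric varieties are studied in \S\ref{sec_hyp}, and the points on curves of genus 1 are constructed in \S\ref{sec_points}. These are combined in \S\ref{sec_switch} to prove Theorem \ref{main}. The application is in \S\ref{sec_app}.

\subsection{Notation}\label{notation}

For a number field $K$, we write $\widetilde K$ for its Galois closure over $\bbQ$. If $K$ is CM, then $c$ is its complex conjugation and $K^+$ is the fixed field of $c$. Soluble extensions are understood to be Galois. We write $\epsilon$ for the $p$-adic cyclotomic character, $\rb_{E,p}$ for the representation on $E[p]$, and $P\rb$ for the projectivization of $\rb$.

A representation $\rb:G_K\to\GL_2(\overline{\bbF}_p)$ is \emph{decomposed generic} if there is a prime $l\ne p$, split in $K$, such that at every $v|l$ it is unramified and the ratio of the eigenvalues of $\Frob_v$ is not $l^{\pm1}$. By the Chebotarev density theorem there are then infinitely many such $l$.

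A cuspidal automorphic representation $\pi$ of $\GL_2(\bbA_K)$ has weight 0 if it is cohomological for trivial coefficients. If $K$ is CM and $\iota:\Qb_p\cong\bbC$, then $r_\iota(\pi)$ is its Galois representation, normalized as in \cite{ACC}.

By a \emph{$\GL_2$-variety} over $K$ we mean an abelian variety $A$, a number field $M\subset\bbC$, and an embedding $M\to\End_K(A)\otimes\bbQ$ making $\operatorname{Lie}A$ free of rank 1 over $M\otimes K$. The $\iota^{-1}$-eigenspaces of $M$ in $H^1(A_{\overline K},\Qb_p)$ form a compatible system of 2-dimensional representations $\rho_{A,\iota}$, with all labelled Hodge--Tate weights $\{0,1\}$. We call $A$ modular if $\rho_{A,\iota}\cong r_\iota(\pi)$ with $\pi$ cuspidal of weight 0. This does not depend on $p$ or $\iota$.

At a finite place $v$, the reduction of $A$ is either potentially good or potentially a torus. In the second case we say that $A$ is \emph{toric} at $v$. By Raynaud's uniformization, $\rho_{A,\iota}$ then has the form
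\begin{equation}\label{tate}
\begin{pmatrix}1&*\\0&\epsilon^{-1}\end{pmatrix},\qquad\text{with $*$ a Kummer class of non-zero valuation,}
\end{equation}
on an open subgroup of $G_{K_v}$. If $A$ is also modular, then $\pi_v$ is a twist of the Steinberg representation, since $\pi_v$ has at least as much monodromy as $r_\iota(\pi)$ when $v\nmid p$ \cite[Theorem 1]{Var}.

We use the following standard facts. In the first two, $K$ is CM.
\begin{itemize}
\item[(B1)] If $L/K$ is a soluble CM extension and $\rho_{A,\iota}|_{G_L}$ is irreducible, then $A$ is modular if and only if $A_L$ is \cite[Proposition 6.5.13]{ACC}.
\item[(B2)] There is a soluble CM extension $L/K$ which is linearly disjoint from a given finite extension, whose completions above finitely many primes contain given local extensions, and in which the places above one further given prime split \cite[Lemma 4.1.2]{CHT}. In particular, such a base change can be made to preserve a residual image and decomposed genericity.
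\item[(H)] Let $Y$ be an open subset of projective space over a number field $F$, and let $W\to Y$ be finite and surjective with $W$ integral. The points of $Y(F)$ whose fibre is the spectrum of a field are dense in any finite product $\prod_v Y(F_v)$ \cite[\S 3.3 and Theorem 3.5.3]{Ser}.
\end{itemize}

\section{Group theory}\label{sec_groups}

We use Dickson's classification of the finite subgroups of $\PGL_2(\overline{\bbF}_p)$ freely. The first two lemmas are well known.

\begin{lemma}\label{F8}
Let $G=\PGL_2(\bbF_8)$ act by conjugation on $\ad=M_2(k)$, where $k\supset\bbF_8$. Then $H^1(G,\ad)=0$, and every non-zero $k[G]$-submodule of $\ad$ contains a matrix with non-zero diagonal.
\end{lemma}
\begin{proof}
Let $B=TN$ be the Borel subgroup. It has odd index, so it suffices to show that $H^1(B,\ad)=0$. Let $\chi$ be the character of $T$ on the line $\mathfrak n$ of strictly upper triangular matrices. It has order 7, and $N\otimes_{\bbF_2}k=\chi\oplus\chi^2\oplus\chi^4$. Thus $H^1(B,\chi^i)=\Hom_T(N,\chi^i)$ is a line for $i=1$ and vanishes for $i=0,-1$. It follows that $H^1(B,\ad/\mathfrak n)=0$. Since $(\ad/\mathfrak n)^B$ contains all diagonal matrices and $\ad^B$ only the scalars, the connecting map to the line $H^1(B,\mathfrak n)$ is surjective. This proves the vanishing.

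A non-zero $T$-stable space of matrices with zero diagonal contains $\mathfrak n$ or its transpose. Each of these has a $G$-conjugate with non-zero diagonal.
\end{proof}

\begin{lemma}\label{generic}
Let $\rb:G_K\to\GL_2(\overline{\bbF}_p)$ be continuous, with $\rb(G_{\widetilde K})$ insoluble. Then $\rb$ is decomposed generic and $\rb|_{G_{K(\zeta_p)}}$ is irreducible.
\end{lemma}
\begin{proof}
The second assertion is clear. For the first, choose a soluble extension $K'/\widetilde K$, Galois over $\bbQ$ and containing $\zeta_p$, such that $\Gamma=P\rb(G_{K'})$ is non-abelian and simple. The $\bbQ$-conjugates of the field cut out by $P\rb|_{G_{K'}}$ generate an extension of $K'$ with group $\Gamma^n$, and each of them corresponds to a projection. Let $1\neq\gamma\in\Gamma$ have order prime to $p$. Any large prime $l$ with Frobenius element $(\gamma,\dots,\gamma)$ has the required property.
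\end{proof}

Let $F$ be a number field and $U\subset\bbP^1_F-\{0,1,\infty\}$ a dense open subset. We say that a homomorphism from $\pi_1(U)$ has \emph{signature} $(a,b,n)$ if the geometric inertia groups at $0,1,\infty$ have images of orders $a,b,n$, and all the others have trivial image.

\begin{lemma}\label{rigid}
For $n=3$ or $4$, any two continuous homomorphisms $\pi_1(U)\to\PGL_2(\overline{\bbF}_3)$ of signature $(3,2,n)$ are conjugate.
\end{lemma}
\begin{proof}
On $\pi_1(U_{\overline F})$, both factor through the $(3,2,n)$ triangle group. This is the alternating or the symmetric group on four letters, and the orders of the generators force both maps to be injective on it. The images are conjugate to $\PSL_2(\bbF_3)$ or $\PGL_2(\bbF_3)$ respectively, whose automorphisms are all induced by $\PGL_2(\bbF_3)$. We can therefore make the two maps agree on $\pi_1(U_{\overline F})$. This subgroup is normal and its image has trivial centralizer, so they then agree on $\pi_1(U)$.
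\end{proof}

\section{An application of the Taylor--Wiles method}\label{sec_TW}

This section is devoted to the following theorem.

\begin{theorem}\label{two}
Let $A,A'$ be $\GL_2$-varieties over a CM field $K$, and let $\iota:\Qb_2\cong\bbC$. Suppose that:
\begin{enumerate}
\item $\rho_{A,\iota}$ and $\rho_{A',\iota}$ have the same reduction $\rb$, and $P\rb(G_K)=P\rb(G_{\widetilde K})=\PGL_2(\bbF_8)$.
\item $A$ and $A'$ are toric at the same places, and these include all $v|2$.
\item $A$ is modular.
\end{enumerate}
Then $A'$ is modular.
\end{theorem}

\subsection{Set-up and local deformation rings}

Let $\pi$ correspond to $A$. Choose a large finite extension $\mathcal E/\bbQ_2$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. We realize $\rho_{A,\iota}$ and $\rho_{A',\iota}$ as liftings $\rho_0,\rho_1:G_K\to\GL_2(\cO)$ of $\rb$. The hypotheses are stable under soluble base change, and they imply that $\rb$ is decomposed generic (Lemma \ref{generic}). By (B1) and (B2), we may assume the following.
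\begin{itemize}
\item $K$ contains $\sqrt{-1}$ and $\sqrt{-7}$. We put $d=[K^+:\bbQ]>1$.
\item At each toric place, $\rb$ is trivial, both $\rho_j$ have the form \eqref{tate}, and $\pi_v$ is an unramified twist of the Steinberg representation. At the other places both $\rho_j$ are unramified.
\end{itemize}
Choose a neat level $U=\prod_v U_v$ with $\pi^U\ne0$, such that $U_v$ is the Iwahori subgroup for $v|2$. Let $S$ be the set of places above a finite set of primes, so large that outside $S$ the extension $K/\bbQ$ is unramified and $U_v=\GL_2(\cO_{K_v})$.

For $v\in S$ prime to 2, let $R_v$ be the universal lifting ring of $\rb|_{G_{K_v}}$. For $v|2$, let $R_v$ be the quotient of that ring by the relations
\begin{equation}\label{ord}
\det(X-\rho(\sigma))=(X-1)(X-\epsilon^{-1}(\sigma)),\qquad(\rho(\sigma)-1)(\rho(\tau)-\epsilon^{-1}(\tau))=0
\end{equation}
for $\sigma,\tau$ in the inertia group. We need to know very little about these rings. Let $\cO\langle T\rangle$ be the $\varpi$-adic completion of $\cO[T]$.

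\begin{lemma}\label{local}
Let $v\in S$.
\begin{enumerate}
\item The tangent space of $R_v[1/2]$ at $\rho_0$ has dimension at most $4$ if $v\nmid2$, and at most $4+[K_v:\bbQ_2]$ if $v|2$.
\item There is an $\cO$-algebra map $R_v\to\cO\langle T\rangle$, sending the maximal ideal into $\varpi\cO\langle T\rangle$, which gives $\rho_j|_{G_{K_v}}$ at $T=j$ for $j=0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v\nmid2$, then $\Hom_{G_{K_v}}(\rho_0,\rho_0(1))=0$, by \eqref{tate} or by the Weil bounds. Local duality and the Euler characteristic formula give $\dim Z^1(K_v,\ad\rho_0[1/2])=4$.

Suppose that $v|2$, and let $\rho$ be a lifting of $\rho_0|_{G_{K_v}}$ to the dual numbers over $\mathcal E$ satisfying \eqref{ord}. Choose $\tau$ in inertia with $\epsilon(\tau)\ne1$. The image of $\rho(\tau)-\epsilon^{-1}(\tau)$ is the 1-eigenspace of $\rho(\tau)$, a free summand of rank 1. By \eqref{ord} it is the module of inertia invariants, so it is stable under $G_{K_v}$. Thus $\rho$ is triangular, with diagonal characters $\psi_1$ and $\epsilon^{-1}\psi_2$, where $\psi_1,\psi_2$ are unramified deformations of 1. The cup product of $\psi_1/\psi_2\in H^1(K_v,\mathcal E)$ with the class $*$ in \eqref{tate} must vanish. As $*$ has non-zero valuation, $\psi_1=\psi_2$. There is therefore one parameter for the stable line and one for $\psi_1$. The upper right entry contributes $\dim Z^1(K_v,\mathcal E(1))=2+[K_v:\bbQ_2]$ more. This proves the first part.

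For the second, if $v$ is not toric we take the unramified lifting which sends $\Frob_v$ to $(1-T)\rho_0(\Frob_v)+T\rho_1(\Frob_v)$. Otherwise write
\[\rho_j|_{G_{K_v}}=g_j\begin{pmatrix}1&b_j\\0&\epsilon^{-1}\end{pmatrix}g_j^{-1},\qquad g_j\in\SL_2(\cO),\quad b_j\equiv0\bmod\varpi.\]
Elementary matrices generate $\SL_2(\cO)$, so there is $g\in\SL_2(\cO[T])$ with $g(j)=g_j$. We use the same formula with $g$ and $(1-T)b_0+Tb_1$.
\end{proof}

\subsection{Taylor--Wiles data}

A Taylor--Wiles datum of level $N$ is a finite set $Q$ of places $v\notin S$, of degree 1 over $\bbQ$ and with $q_v=\#k(v)\equiv1\bmod2^N$, together with an ordering $\alpha_v,\beta_v$ of the eigenvalues of $\rb(\Frob_v)$, which must be distinct. Let $\Delta_Q$ be the maximal 2-power quotient of $\prod_{v\in Q}k(v)^\times\times k(v)^\times$. Let $R_Q$ classify the deformations of $\rb$ which are unramified outside $S\cup Q$ and satisfy \eqref{ord} at $v|2$. We do not fix determinants.

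At $v\in Q$ every deformation is a sum of two characters. This makes $R_Q$ an $\cO[\Delta_Q]$-algebra, with $R_Q\otimes_{\cO[\Delta_Q]}\cO=R_\emptyset$. The version $R_Q^S$ with framings at $S$ is a power series ring over $R_Q$ in $4|S|-1$ variables. It is an algebra over $R^{\rm loc}=\widehat\otimes_{v\in S}R_v$.

\begin{lemma}\label{TWprimes}
Let $q=\dim H^1(G_{K,S},\ad\rb)$. For every $N$ there is a datum $Q_N$ of level $N$ and cardinality $q$ such that $R_{Q_N}^S$ is a quotient of
\[R_\infty=R^{\rm loc}[[x_1,\dots,x_{2q-4d}]].\]
\end{lemma}
\begin{proof}
Since $p=2$, the module $\ad\rb$ is its own Tate dual. Let $H_Q\subset H^1(G_{K,S},\ad\rb)$ consist of the classes which vanish at every $v\in Q$. By the Greenberg--Wiles formula, the number of generators of $R_Q^S$ over $R^{\rm loc}$ is
\[\dim H_Q-h^0(K,\ad\rb(1))-\sum_{v|\infty}4+\sum_{v\in Q}h^2(K_v,\ad\rb)=\dim H_Q-1-4d+2|Q|.\]
It is thus enough to arrange that $\dim H_Q\le1$.

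Let $K'$ be the field generated by $\zeta_{2^N}$ and the field cut out by $P\rb$. Then $\Gal(K'/K)=\PGL_2(\bbF_8)\times Z$, where $Z$ is cyclic because $\sqrt{-1}\in K$. By Lemma \ref{F8}, the space $H^1(K'/K,\ad\rb)=\Hom(Z,k)$ has dimension at most 1. Let $\kappa$ be a cocycle whose class lies outside it. Then $\kappa(G_{K'})$ spans a non-zero submodule of $\ad\rb$.

Choose $\sigma\in G_{K(\zeta_{2^N})}$ with $P\rb(\sigma)$ diagonal and non-trivial, so that $(\sigma-1)\ad\rb$ consists of the matrices with zero diagonal. By Lemma \ref{F8}, there is $\tau\in G_{K'}$ with $\kappa(\tau\sigma)=\kappa(\tau)+\kappa(\sigma)\notin(\sigma-1)\ad\rb$. The Chebotarev density theorem now gives a Taylor--Wiles place at which the class of $\kappa$ is non-zero. We repeat this until $\dim H_Q\le1$, and then add places until $|Q|=q$.
\end{proof}

Let $U_1(Q)\subset U_0(Q)\subset U$ be the usual subgroups: $U_0(Q)$ is Iwahori at $Q$, and $U_0(Q)/U_1(Q)=\Delta_Q$. Write $\mathsf T_v,\mathsf S_v$ for the unramified Hecke operators, and $\mathsf U_v,\mathsf U_v'$ for the two standard commuting operators at $v\in Q$. In the cochain complex, with $\cO$-coefficients, of the locally symmetric space for $\GL_2/K$ of level $U_1(Q)$, take the direct summand which is ordinary at 2 and on which these operators have the residual eigenvalues prescribed by $\rb$ and by $(\alpha_v,\beta_v)$. Let $C_Q$ be its $\cO[\Delta_Q]$-dual, a perfect complex. Let $\bbT_Q\subset\End_{\mathbf D(\cO[\Delta_Q])}(C_Q)$ be the $\cO[\Delta_Q]$-algebra generated by the $\mathsf T_v,\mathsf S_v$ with $v\notin S\cup Q$.

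We use the following results of \cite{ACC}, which place no restriction on the coefficient prime. They apply because $\rb$ is absolutely irreducible and decomposed generic, $d>1$, the prime 2 splits in $\bbQ(\sqrt{-7})$, and the primes below $Q$ split in $\bbQ(\sqrt{-1})$.
\begin{itemize}
\item[(a)] $H^*(C_\emptyset)[1/2]$ is concentrated in $2d$ consecutive degrees. Every system of Hecke eigenvalues in it belongs to a cuspidal representation of weight 0, and the system of $\pi$ occurs \cite[Theorem 2.4.10]{ACC}. (The Iwahori-fixed vectors of $\pi_v$ are ordinary for $v|2$.)
\item[(b)] There are an integer $\delta$ independent of $Q$, ideals $J_Q$ with $J_Q^\delta=0$, and $\cO[\Delta_Q]$-algebra surjections $R_Q\to\bbT_Q/J_Q$ sending the trace of $\Frob_v$ to $\mathsf T_v$. This is \cite[Theorems 3.1.1 and 5.5.1]{ACC}, applied as in \cite[Proposition 6.5.11]{ACC}. The relations \eqref{ord} are those of Theorem 5.5.1 there, restricted to inertia.
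\end{itemize}
The comparison of levels needs an argument adapted to $p=2$.

\begin{lemma}\label{levels}
There is a Hecke-equivariant isomorphism $C_Q\otimes^{\mathbb L}_{\cO[\Delta_Q]}\cO\cong C_\emptyset$.
\end{lemma}
\begin{proof}
The left side is the analogue of $C_Q$ at level $U_0(Q)$. By Nakayama's lemma, it suffices to show that the trace to level $U$ is bijective on the corresponding summands of cohomology with $k$-coefficients. We treat one place $v\in Q$ at a time. Let $H$ be the summand at the lower level. Let $H_\alpha$ and $H_\beta$ be the summands at Iwahori level on which $(\mathsf U_v,\mathsf U_v')$ has generalized eigenvalues $(\alpha_v,\beta_v)$ and $(\beta_v,\alpha_v)$.

As $q_v=1$ in $k$, the Iwahori--Hecke algebra is $k[\bbZ^2\rtimes\{1,w\}]$, with $w\mathsf U_vw=\mathsf U'_v$. Thus $w$ exchanges $H_\alpha$ and $H_\beta$. The usual double coset identities become
\[\res\circ\tr=1+w,\qquad\tr\circ\, w=\tr,\qquad\tr\circ\,\mathsf U_v\circ\res=\mathsf T_v.\]
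Also, $\res$ and $\tr$ intertwine the central elements $\mathsf U_v+\mathsf U_v'$ and $\mathsf U_v\mathsf U'_v$ with $\mathsf T_v$ and $\mathsf S_v$, so they give maps between $H$ and $H_\alpha\oplus H_\beta$. The first identity shows that $\tr$ is injective on $H_\alpha$. In characteristic 2 we have $\alpha_v+\beta_v\ne0$, so $\mathsf T_v$ is invertible on $H$. The other two identities then give $H=\tr(H_\alpha\oplus H_\beta)=\tr(H_\alpha)$.
\end{proof}

\subsection{The proof of Theorem \ref{two}}

Let $S_\infty$ be the power series ring over $\cO$ in $2q+4|S|-1$ variables, accounting for $\Delta_{Q_N}$ and the framings, and let $\fra$ be its augmentation ideal. Lemmas \ref{TWprimes} and \ref{levels} and (b) are the input for the patching construction of \cite[\S 6.4]{ACC}, which is pure commutative algebra. It produces:
\begin{itemize}
\item A perfect complex $C_\infty$ of $S_\infty$-modules, with $C_\infty\otimes^{\mathbb L}_{S_\infty}S_\infty/\fra\cong C_\emptyset$.
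\item A commutative $S_\infty$-algebra $\bbT_\infty\subset\End_{\mathbf D(S_\infty)}(C_\infty)$, acting on $C_\emptyset$ through a map $\bbT_\infty\to\bbT_\emptyset$.
\item An $S_\infty$-algebra structure on $R_\infty$, a surjection of $S_\infty$-algebras $R_\infty\to\bbT_\infty^{\rm red}$, and a surjection of $R^{\rm loc}$-algebras $R_\infty/\fra\to R_\emptyset$, such that the two resulting maps $R_\infty\to\bbT_\emptyset^{\rm red}$ agree.
\end{itemize}
Here $R_\emptyset$ is an $R^{\rm loc}$-algebra through a choice of universal lifting. We may assume that $\rho_0$ and $\rho_1$ are specializations of it. They give maps $f_0,f_1:R_\infty\to\cO$, with kernels $P_0,P_1$ lying over $\fra$.

Let $\widehat S$ be the completed localization of $S_\infty$ at $\fra$. The finite $\widehat S$-algebra $\bbT_\infty\otimes_{S_\infty}\widehat S$ is a product of local rings, indexed by the primes of $\bbT_\infty$ over $\fra$. The complex $C_\infty\otimes_{S_\infty}\widehat S$ splits correspondingly into non-zero perfect complexes. By Nakayama's lemma, their derived fibres are non-zero summands of $C_\emptyset[1/2]$. Hence the primes of $\bbT_\infty$ over $\fra$ are exactly the systems of eigenvalues in $H^*(C_\emptyset)[1/2]$. In view of (a), we know that $P_0\in\Spec\bbT_\infty$, and we must show that $P_1\in\Spec\bbT_\infty$.

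Over a regular local ring of dimension $n$, a perfect complex whose derived fibre is non-zero and lies in $m+1$ consecutive degrees has cohomology of dimension at least $n-m$ \cite[Lemma 6.2]{CG}. Applying this to the summand indexed by $P_0$, we get
\[\dim(\bbT_\infty)_{P_0}\ge(2q+4|S|-1)-(2d-1)=2q+4|S|-2d.\]
On the other hand, Lemma \ref{local} bounds the embedding dimension of $(R_\infty)_{P_0}$ by
\[4|S|+2d+(2q-4d)=2q+4|S|-2d.\]
So $(R_\infty)_{P_0}$ is regular, and it is equal to its quotient $(\bbT^{\rm red}_\infty)_{P_0}$. Every prime of $R_\infty$ contained in $P_0$ therefore lies in $\Spec\bbT_\infty$.

The maps of Lemma \ref{local}, together with $x_i\mapsto(1-T)f_0(x_i)+Tf_1(x_i)$, define a map $R_\infty\to\cO\langle T\rangle$ through which both $f_j$ factor. Its kernel is a prime contained in both $P_0$ and $P_1$. This prime lies in the closed set $\Spec\bbT_\infty$, and hence so does $P_1$.\qed

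\section{Automorphy lifting for $p>2$}\label{sec_odd}

\begin{theorem}[Caraiani--Newton]\label{odd}
Let $A$ be a $\GL_2$-variety over a CM field $K$, let $p$ be odd, and put $\rho=\rho_{A,\iota}$ for some $\iota:\Qb_p\cong\bbC$. Let $\pi$ be cuspidal of weight 0, and suppose that:
\begin{enumerate}
\item $P\rb\cong P\overline{r_\iota(\pi)}$.
\item $\rb$ is decomposed generic and $\rb|_{G_{K(\zeta_p)}}$ is absolutely irreducible. If $p=5$, the field cut out by $P\rb$ does not contain $\zeta_5$.
\item At each $v|p$, one of the following holds.
\begin{enumerate}
\item Neither $\rho$ nor $r_\iota(\pi)$ is potentially crystalline, and $\pi_v$ is a twist of the Steinberg representation (and so is $\iota$-ordinary).
\item Both are potentially crystalline, neither is potentially ordinary, and $\pi_v$ is not a twist of the Steinberg representation.
\end{enumerate}
\end{enumerate}
Then $A$ is modular.
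\end{theorem}
\begin{proof}
When both determinants equal $\epsilon^{-1}$ and $\rb\cong\overline{r_\iota(\pi)}$, this is a case of \cite[Theorem 5.2]{CN}. In general each determinant is $\epsilon^{-1}$ times a character of finite order. The obstruction to taking a square root of such a character lies in the Brauer group, so it is killed by a base change as in (B2) which preserves the hypotheses. After twisting, both determinants are $\epsilon^{-1}$. The residual representations then differ by a quadratic twist, which we also remove. We conclude by (B1).
\end{proof}

Condition 3(a) holds whenever $\pi$ comes from a $\GL_2$-variety and both varieties are toric at $v$. We use 3(b) only in the next corollary.

\begin{corollary}\label{seed}
Let $A$ be a $\GL_2$-variety over a CM field $K$ containing $\zeta_3$, with potentially supersingular reduction at each $v|3$. Let $\iota:\Qb_3\cong\bbC$, and let $m\equiv2\bmod3$ be a negative integer with $\sqrt m\notin\widetilde K$. Suppose that the image of $P\rb_{A,\iota}$ is dihedral of order 8, and that its cyclic subgroup of order 4 has fixed field $K(\sqrt m)$. Then $A$ is modular.
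\end{corollary}
\begin{proof}
The representation $\rb_{A,\iota}$ is irreducible, and is induced from a character $\overline\chi$ of $G_{K(\sqrt m)}$. At a large prime which is split in $\widetilde K$ and inert in $\bbQ(\sqrt m)$, every Frobenius element has eigenvalue ratio $-1$. So $\rb_{A,\iota}$ is decomposed generic.

Let $\psi_0$ be the 3-adic character attached to an algebraic Hecke character of $\bbQ(\sqrt m)$, with Hodge--Tate weights 0 and 1 at the two embeddings. Multiplying its restriction to $G_{K(\sqrt m)}$ by a Teichm\"uller lift gives a character $\psi$ lifting $\overline\chi$. By automorphic induction, $\Ind\psi=r_\iota(\pi)$ with $\pi$ cuspidal of weight 0 and nowhere a twist of the Steinberg representation. At $v|3$, the representation $\Ind\psi$ is potentially crystalline. It is not potentially ordinary, because 3 is inert in $\bbQ(\sqrt m)$. Theorem \ref{odd} applies.
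\end{proof}

\section{Hypergeometric abelian varieties}\label{sec_hyp}

Let $\alpha,\beta\in\frac1{56}\bbZ-\bbZ$ have least common denominator $N$. For $t\ne0,1,\infty$, consider the smooth projective model of the curve
\[y^N=(1-x)^{N\alpha}(1-t/x)^{N\beta}.\]
Let $A(\alpha,\beta)_t$ be the part of its Jacobian on which $\mu_N$ acts through faithful characters. We work over extensions of $\bbQ(\zeta_{56})$, with a fixed identification of the 56th roots of unity with those in $\bbC$. The exponents at the branch points $1,\infty,t,0$ are $\alpha,-\alpha,\beta,-\beta$. By the Chevalley--Weil formula, each faithful character therefore occurs once in $H^{1,0}$ and once in $H^{0,1}$. So $A(\alpha,\beta)_t$ is a $\GL_2$-variety, with $M=\bbQ(\zeta_N)$. We need two classical facts about this family.

First, its $p$-adic representation is $H^1_c(\bbP^1-\{0,1,t,\infty\},\mathcal L)$, where $\mathcal L$ is the Kummer sheaf $\mathcal L_\alpha(1-x)\otimes\mathcal L_\beta(1-t/x)$. The reduction $\overline{\mathcal L}$ depends only on the prime-to-$p$ parts of $\alpha,\beta\in\bbQ/\bbZ$. If these are non-zero, then $H^0_c(\overline{\mathcal L})=H^2_c(\overline{\mathcal L})=0$, so the residual representation is $H^1_c(\overline{\mathcal L})$.

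Second, by Euler's integral formula the geometric monodromy is that of Gauss's equation with parameters $(\alpha,\beta;1)$, up to a harmless common change of sign. Put $e(z)=\exp(2\pi iz)$. By Levelt's theorem \cite[Theorem 3.5]{BH}, we can choose the local monodromies, with $\gamma_0\gamma_1\gamma_\infty=1$, so that $\gamma_0^{-1}$ and $\gamma_\infty$ are the companion matrices of
\[(X-1)^2\qquad\text{and}\qquad(X-e(\alpha))(X-e(\beta)).\]
Then $\gamma_1$ has eigenvalues $1$ and $e(-\alpha-\beta)$. Modulo $p$, companion matrices remain non-scalar, and they generate an irreducible group as long as they have no common eigenvalue.

We define
\[A_1=A(\tfrac18,\tfrac38),\quad A_2=A(\tfrac18+\tfrac17,\tfrac38+\tfrac27),\quad A_3=A(\tfrac14+\tfrac17,\tfrac14+\tfrac27),\quad A_4=A(\tfrac14,\tfrac14).\]
Fix $\iota$ for each $p$, and write $\rb_{i,p}$ for the residual representation of $\pi_1(\bbP^1-\{0,1,\infty\})$ attached to $A_i$. Its specialization at $t$ is $\rb_{i,p,t}$.

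\begin{proposition}\label{cong}
\begin{enumerate}
\item We have $\rb_{1,7}\cong\rb_{2,7}$ and $\rb_{3,7}\cong\rb_{4,7}$. Both have insoluble geometric image.
\item We have $\rb_{2,2}\cong\rb_{3,2}$. Its arithmetic and geometric projective images are both $\PGL_2(\bbF_8)$.
\item $P\rb_{1,3}$ has signature $(3,2,4)$, and $P\rb_{4,3}$ has signature $(3,2,3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The isomorphisms follow from the first fact. Modulo 7, the geometric image is irreducible and contains the element $\gamma_0$ of order 7. It therefore contains a conjugate of $\SL_2(\bbF_7)$.

Modulo 2, the parameters become $(\frac17,\frac27)$, so the representation is defined over $\bbF_8$. Its geometric image is absolutely irreducible. It is generated by the elements $\gamma_1,\gamma_\infty$ of order 7, so it is not dihedral. Its projective image is thus all of $\PGL_2(\bbF_8)$.

Modulo 3, for both $A_1$ and $A_4$, the matrix $\gamma_0$ has order 3 and $\gamma_1$ has eigenvalues $\pm1$. For $A_1$, the eigenvalues of $\gamma_\infty$ have ratio of order 4. For $A_4$ they are equal, so $\gamma_\infty$ has projective order 3.
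\end{proof}

\begin{lemma}\label{red}
\begin{enumerate}
\item For $p=2,7$, all four $A_{i,t}$ have toric reduction when $t\in\Qb_p$ is close enough to $0$.
\item When $t\in\Qb_3$ is close enough to $\infty$, $A_{4,t}$ has toric reduction and $A_{1,t}$ has supersingular reduction.
\item For $p\ne2,7$ and $t\in\Qb_p-\{0,1\}$, each of $A_{2,t}$ and $A_{3,t}$ has toric reduction if and only if $|t|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a finite cover of the $t$-line and an isogeny, each family has a principal polarization and a level 5 structure. The classifying map extends to a map from a projective curve to the minimal compactification of the Siegel moduli space. This compactification is projective over $\bbZ[1/5,\zeta_5]$, and the specialization of a point records the abelian part of its semistable reduction \cite[Chapter V, \S 2]{FC}. Nearby $\Qb_p$-points have the same specialization. So if the limit of the family at $t_0$ is a torus, the fibres $p$-adically near $t_0$ have toric reduction. If the limit is an abelian variety with supersingular reduction, so do the nearby fibres.

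The limit is a torus exactly when the local monodromy has infinite order. This is the case at $0$, and for $A_4$ at $\infty$. For $A_1$, the curve degenerates as $t\to\infty$ to the union of the curves
\[y^8=(1-x)x^{-3}\qquad\text{and}\qquad y^8=u^{-2}(u-1)^3,\quad u=x/t.\]
Each contributes to the four-dimensional limit an abelian surface with complex multiplication by $\bbQ(\zeta_8)$. The two sets of exponents modulo 8 are $\{1,2,5\}$ and $\{3,6,7\}$. Both are stable under multiplication by 5, so both CM types are induced from $\bbQ(\sqrt{-1})$. The limit is thus isogenous to a power of $y^2=x^3-x$, which is supersingular at 3. This proves the first two parts.

If $p\nmid14$, the families are abelian schemes over $\bbP^1_{\bbZ_p}-\{0,1,\infty\}$. By Abhyankar's lemma, their 2-adic cohomology is tamely ramified along the three sections. Inertia therefore acts on the fibre at $t$ through an infinite group if and only if $t$ reduces to a point $z\in\{0,1,\infty\}$ with $\gamma_z$ of infinite order. For $A_2$ and $A_3$, each of $\gamma_1$ and $\gamma_\infty$ has distinct roots of unity as eigenvalues, so this happens only for $z=0$.
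\end{proof}

We now put
\[\phi(s)=\frac{(4s-1)^3}{27s},\qquad\text{so that}\qquad\phi(s)-1=\frac{(s-1)(8s+1)^2}{27s}.\]

\begin{lemma}\label{mod3}
Let $L\supset\bbQ(\zeta_{56})$ be a number field, let $s\in L$, and suppose that $t=\phi(s)\ne0,1,\infty$.
\begin{enumerate}
\item If $E$ is an elliptic curve over $L$ with $j(E)=1728s$, then $P\rb_{4,3,t}\cong P\rb_{E,3}$.
\item The image of $\phi^*P\rb_{1,3}$ lies in a dihedral group of order 8, whose cyclic subgroup $C_4$ is generated by inertia at the point $0$ of the $s$-line. The inverse image of $C_4$ under $P\rb_{1,3,t}$ is $G_{L(\sqrt{s-1})}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\phi$ has a triple point over $0$. Over $1$ it has a double point and the simple point $1$. Over $\infty$ it has the simple point $0$ and the double point $\infty$. So $\phi^*P\rb_{4,3}$ again has signature $(3,2,3)$. The same is true of the projective 3-torsion of a family of elliptic curves with invariant $1728s$. Since $E$ is a quadratic twist of a fibre of that family, the first part follows from Lemma \ref{rigid}.

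The map $x\mapsto x^3(4-x)/27$ has ramification indices $(3,1)$, $(2,1,1)$, $(4)$ over $0,1,\infty$. Identify $\PGL_2(\bbF_3)$ with the symmetric group on four letters. By Lemma \ref{rigid}, $P\rb_{1,3}$ is then the Galois action on the roots $x_1,\dots,x_4$ of
\[x^4-4x^3+27t.\]
The resolvent cubic is $\theta^3-108t\theta-432t$. For $t=\phi(s)$ it has the root $\theta=4(4s-1)$, say $\theta=x_1x_2+x_3x_4$. The Galois group thus lies in the stabilizer of $\theta$, which is dihedral of order 8. Inertia at $s=0$ is a 4-cycle, so it generates $C_4$.

The subgroup $C_4$ is the kernel of the product of two characters: the sign, and the action on $x_1+x_2-x_3-x_4$. The discriminant is $256(27t)^2\cdot27(t-1)$, which is $s(s-1)$ up to squares. Also $(x_1+x_2-x_3-x_4)^2=16+4\theta=64s$. The product character therefore cuts out $L(\sqrt{s-1})$.
\end{proof}

\section{Points on curves of genus 1}\label{sec_points}

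In this section $p$ ranges over $\{2,3,7\}$, and $l>7$ is a prime.

\begin{lemma}\label{quartic}
Let $Z$ be a curve of genus 1 over a totally real field $F$, with $Z(F_v)\ne\emptyset$ for all $v|l\infty$. Let $D$ be an effective divisor of degree 4 on $Z$, and let $W\to Z$ be finite and surjective with $W$ integral. Then we can find a closed point $z\in Z$, outside any given finite set, with the following properties:
\begin{enumerate}
\item $F(z)/F$ is a totally real quartic extension in which the $l$-adic places split.
\item Under every embedding $F(z)\to\Qb_p$, the point $z$ is as close as we wish to a point of $D$.
\item The fibre of $W$ over $z$ is the spectrum of a field.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $z$ to be a member of the linear system $|D|\cong\bbP^3_F$. For $v|l\infty$, the members which are sums of four distinct $F_v$-points form an open subset of $\bbP^3(F_v)$. It is non-empty, since three general points of $Z(F_v)$ determine a fourth. For $v|p$ we use a small neighbourhood of $D$. The incidence variety $I\subset Z\times|D|$ is a $\bbP^2$-bundle over $Z$, so $I\times_ZW$ is integral. Now apply (H) to $I\times_ZW\to|D|$.
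\end{proof}

\begin{proposition}\label{points}
Let $K$ be a CM field in which $l$ splits. Suppose given the following data:
\begin{itemize}
\item An elliptic curve $B$ over $K^+$, with connected real locus at each real place, and an even function $s:B\to\bbP^1$ defined over $K^+$.
\item A torsor $C$ under $B_K$, with $C(K_v)\neq\emptyset$ for $v|l$, and a map $f:C\to B_K$ satisfying $f(P+b)=f(P)+2b$.
\item An effective divisor $H$ of degree 2 on $C$, and open sets $\Omega_p\subset\bbP^1(\Qb_p)$, such that every embedding $\overline K\to\Qb_p$ carries $s(f(H))$ into $\Omega_p$.
\item A finite extension $K'/K$, a dense open $C^\circ\subset C$, and a continuous homomorphism $r$ from $\pi_1(C^\circ)$ to a finite group.
\end{itemize}
Then we can find a CM field $L\supset K$ and a point $P\in C^\circ(L)$ with the following properties:
\begin{enumerate}
\item $L/K$ is a tower of two quartic extensions, linearly disjoint from $K'$, and $l$ splits in $L$.
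\item Every embedding $L\to\Qb_p$ carries $s(f(P))$ into $\Omega_p$.
\item There is a field $L\subset L'\subset\widetilde L$, with $\widetilde L/L'$ soluble, such that $r_P(G_{L'})$ contains the geometric image of $r$. Here $r_P$ is the specialization at $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
The idea is to fibre the surface $V=\Res_{K/K^+}C$ in curves of genus 1, and to apply Lemma \ref{quartic} first to the base and then to a fibre. The geometric points of $V$ are pairs $(P,P')\in C\times C^c$. The kernel $B'=\{(b,-b)\}$ of the trace $\Res_{K/K^+}B_K\to B$ is a quadratic twist of $B$, and it acts freely on $V$. The quotient $Z_1=V/B'$ is a torsor under $B$. The formula $h(P,P')=f(P)+f^c(P')$ defines a map $h:Z_1\to B$ of degree 4 over $K^+$.

An elliptic curve over $\bbR$ with connected real locus has no non-trivial torsors, and connectedness is preserved by quadratic twist. So torsors under $B$ or $B'$ over totally real fields have points at all real places. At the $l$-adic places $V$ has points, and hence so does $Z_1$. Apply Lemma \ref{quartic} to $Z_1$, with $D=h^{-1}(0)$ and $W=(Z_1)_{K'}$. We get a point $z_1$ over a totally real quartic extension $F_1$ of $K^+$, such that $b=h(z_1)$ is close to $0$ under every $p$-adic embedding. The CM field $K_1=KF_1$ is linearly disjoint from $K'$ over $K$, and $l$ splits in it.

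Let $Z_2$ be the fibre of $V\to Z_1$ at $z_1$, a torsor under $B'$ over $F_1$. The first projection identifies $(Z_2)_{K_1}$ with $C_{K_1}$. In particular $Z_2$ has points at the $l$-adic places. The divisor
\[D=\{(P,P')\in Z_2:P\in H\}+\{(P,P')\in Z_2:P'\in H^c\}\]
has degree 4 and is defined over $F_1$. At a point of $D$, either $f(P)\in f(H)$ or $f(P)\in b-f^c(H^c)$. The values of $s$ on $-f^c(H^c)$ are Galois conjugates of its values on $f(H)$. So if $b$ was chosen close enough to $0$, every $p$-adic embedding carries $s(f(P))$ into $\Omega_p$, for every point of $D$.

Put $K''=K'\widetilde K_1$. Let $W$ be the normalization of $Z_2$ in the connected Galois cover of $C^\circ_{K''}$ cut out by $r$. A second application of Lemma \ref{quartic} gives a point of $Z_2$ over a totally real quartic extension $F_2/F_1$. Let $L=KF_2$, and let $P\in C^\circ(L)$ be its first projection. The first two properties hold by construction. Since the fibre of $W$ is a field, $r_P(G_{LK''})$ is all of $r(\pi_1(C^\circ_{K''}))$. We can take $L'=L\widetilde K_1$, because $\widetilde L$ is a compositum of extensions of $\widetilde K_1$ of degree at most 4.
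\end{proof}

\section{The hypergeometric switch}\label{sec_switch}

\begin{theorem}\label{three}
Let $E$ be an elliptic curve over a CM field $K$. Suppose that:
\begin{enumerate}
\item $E$ has potentially multiplicative reduction at each $v|3$.
\item $\rb_{E,3}|_{G_{K(\zeta_{168})}}$ is absolutely irreducible and decomposed generic.
\end{enumerate}
Then $E$ is modular.
\end{theorem}
\begin{proof}
The curve $E$ has no complex multiplication, so its Tate modules are irreducible on every open subgroup. By (B1), we may therefore make soluble CM base changes which preserve the hypotheses. We first replace $K$ by $K(\zeta_{168})$.

Let $s_0=j(E)/1728$ and $u^3=s_0/s_0^c$. Every complex conjugation sends $u$ to $u^{-1}$, so $K(u)$ is CM. The image of $\rb_{E,3}$ is an absolutely irreducible subgroup of $\SL_2(\bbF_3)$, so it contains the quaternion group, and it still does over $K(u)$. Decomposed genericity gives $g\in G_{\widetilde K}$ all of whose $G_\bbQ$-conjugates act on $E[3]$ with order 4. Then $g^3$ has the same property and fixes the Galois closure of $K(u)$. We may thus assume that $u\in K$.

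\medskip\noindent\emph{A curve of genus 1.} Let $X\cong\bbP^1_K$ be the twist of $X(3)$ which classifies elliptic curves with 3-torsion symplectically isomorphic to $E[3]$. The function $s=j/1728$ on $X$ is geometrically a Galois cover, with group $\PSL_2(\bbF_3)$ and ramification indices $3,2,3$ over $0,1,\infty$. For $p=2,3,7$, let $\Omega_p$ be the inverse image under $\phi$ of the neighbourhood of $0$ or $\infty$ given by Lemma \ref{red}. By (B2), we may assume that $X(K_v)$ has a point with $s=1/4$ for each $v|14$, and a point with $s=\infty$ for each $v|3$. By weak approximation there is then $x_0\in X(K)$ such that every $p$-adic embedding carries $s(x_0)$ into $\Omega_p$.

Let $K'$ be the Galois closure of $K(E[3])$ over $\bbQ$. Choose a negative integer $m\equiv2\bmod3$ with $\sqrt m\notin K'$, and put
\[\Delta=m^3(s_0s_0^c)^4\in K^+,\qquad B:\ y^2=x^3-\Delta.\]
The real loci of $B$ are connected. We equip $B$ with the even function $x^3/\Delta$.

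The divisor of $\Delta s$ on $X$ is divisible by 3. Its value at the point given by $E$ is $\Delta s_0=(ms_0^3u^{-4})^3$. Hence $\Delta s=\xi^3$ for some $\xi\in K(X)$. Let $C$ be the double cover of $X$ defined by
\begin{equation}\label{square}
\eta^2=\Delta(s-1)=\xi^3-\Delta.
\end{equation}
The function $s-1$ has six double zeros and four triple poles, so $C$ has genus 1. The map $f=(\xi,\eta):C\to B_K$ pulls $x^3/\Delta$ back to $s$. Geometrically, $\xi$ is a Galois cover with group $(\bbZ/2)^2$, and hence so is $f$. As a map between curves of genus 1, $f$ is unramified. So the induced map $\Jac(C)\to B_K$ has kernel $\Jac(C)[2]$, and is twice an isomorphism. This makes $C$ a torsor under $B_K$ with $f(P+b)=f(P)+2b$. Let $H$ be the fibre of $C\to X$ over $x_0$.

\medskip\noindent\emph{Choice of a point.} Since $\sqrt m\notin K'$, there are infinitely many primes $l$ which are decomposed generic for $\rb_{E,3}$ and inert in $\bbQ(\sqrt m)$. Choose one so large that $C(K_v)\ne\emptyset$ for all $v|l$. Let $C^\circ$ be the locus where $\phi(s)\ne0,1,\infty$. Let $r$ be the product of the pullbacks along $\phi(s)$ of the $\rb_{i,p}$, for $1\le i\le4$ and $p=2,3,7$.

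The map $\phi(s):C\to\bbP^1$ is a composite of covers with soluble monodromy groups. So the assertions about images in Proposition \ref{cong}(1) and (2) remain true on $C^\circ$. The map $s:C\to\bbP^1$ has ramification index 3 over $0$. So the geometric image of $P\rb_{1,3}$ on $C^\circ$ contains the group $C_4$ of Lemma \ref{mod3}.

Let $L$ and $P$ be given by Proposition \ref{points}. Put $t=\phi(s(P))$, and write $A_i$ for the $\GL_2$-variety $A_{i,t}$ over $L$. We have arranged the following.
\begin{itemize}
\item $\rb_{E,3}|_{G_L}$ is absolutely irreducible and decomposed generic. It is the 3-torsion of a curve with invariant $1728s(P)$. So it is projectively isomorphic to $\rb_{4,3,t}$, by Lemma \ref{mod3}.
\item By \eqref{square}, $L(\sqrt{s(P)-1})=L(\sqrt m)$. As $l$ splits in $L$, we have $\sqrt m\notin\widetilde L$. By Lemma \ref{mod3}, the image of $P\rb_{1,3,t}$ is dihedral of order 8, and $C_4$ has fixed field $L(\sqrt m)$.
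\item Each $\rb_{i,7,t}$ has insoluble image on $G_{\widetilde L}$, so Lemma \ref{generic} applies to it. The projective images of $G_L$ and $G_{\widetilde L}$ under $\rb_{2,2,t}$ are both $\PGL_2(\bbF_8)$.
\item By Lemma \ref{red}, all the $A_i$ are toric at $v|14$. At $v|3$, $A_4$ is toric and $A_1$ is potentially supersingular. The varieties $A_2$ and $A_3$ are toric at the same places.
\end{itemize}

\noindent\emph{The chain of congruences.} Corollary \ref{seed} shows that $A_1$ is modular. We now use the congruences of Proposition \ref{cong}. Theorem \ref{odd} with $p=7$ gives the modularity of $A_2$, and Theorem \ref{two} gives that of $A_3$. Theorem \ref{odd} with $p=7$ gives that of $A_4$, and then with $p=3$ that of $E_L$.

The Galois closure of $L/K$ is CM, and it is soluble over both $L$ and $K$. Two applications of (B1) show that $E$ is modular.
\end{proof}

The passage to Theorem \ref{main} follows the pattern of \cite[\S 9]{AKT}.

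\begin{lemma}\label{curves}
Let $(p,q)$ be as in Theorem \ref{main}, let $K'/K$ be an extension of number fields, and let $\rb:G_K\to\GL_2(\bbF_p)$ have cyclotomic determinant. Let $S$ be a finite set of places at which $\rb$ is realized on the $p$-torsion of a Tate curve. Then we can find an elliptic curve $E$ over $K$ with the following properties:
\begin{enumerate}
\item $\rb_{E,p}\cong\rb$, and $E$ is a Tate curve at each $v\in S$.
\item $\rb_{E,q}|_{G_{K'}}$ is decomposed generic, and its image contains $\SL_2(\bbF_q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a family of elliptic curves with $p$-torsion $\rb$ over an open subset $Y$ of a projective space. For odd $p$, we fix a pairing on $\rb$ and take the corresponding twist of $Y(p)$, which is open in $\bbP^1_K$ \cite[\S 1]{SBT}. For $p=2$, let $R$ be the cubic \'etale algebra defined by the non-zero vectors of $\rb$. We take the curves $y^2=\mathrm N_{R/K}(x-\theta)$, where $\theta$ runs over the generators of $R$. In all cases the geometric monodromy on the $q$-torsion is $\SL_2(\bbF_q)$. (For $p=2$, note that the family geometrically contains the Legendre family.)

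For $v\in S$, the Tate curves form an open subset of $Y(K_v)$, which is non-empty by hypothesis. Indeed, for odd $p$ the Weil pairing can be adjusted by raising the Tate parameter to a power prime to $p$.

Let $l$ be a large prime which splits in $K'(\zeta_q)$. By the Chebotarev density theorem over finite fields, for each $v|l$ there is a non-empty open subset of $Y(K_v)$ on which the curve has good reduction and $\Frob_v$ acts on the $q$-torsion with order 4. The eigenvalue ratio is then $-1$. We apply (H), with these local conditions, to the connected Galois cover of $Y_{K'}$ cut out by the $q$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{curves} with $S=\{v|q\}$ and $K'=K(\zeta_{168})$. We must show that the resulting curve $E$ is modular. If $p=5$, this is Theorem \ref{three}.

Suppose that $p=2$ or $3$, so that $q=5$. By (B2), there is a soluble CM extension $L/K$, linearly disjoint from $K(E[5])$, such that $\rb_{E,5}|_{G_L}$ is decomposed generic and is trivial at each 3-adic place. At these places it is the 5-torsion of any Tate curve whose parameter is a fifth power. Apply Lemma \ref{curves} over $L$ to $\rb_{E,5}|_{G_L}$, with the pair $(5,3)$, the set $\{w|15\}$ and the extension $L(\zeta_{168})$. We get a curve $E'$ with $\rb_{E',5}\cong\rb_{E,5}|_{G_L}$, which is a Tate curve at all $w|15$. It is modular by Theorem \ref{three}.

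Since $\zeta_5\notin L$, the determinant of $\rb_{E,5}|_{G_L}$ has order 2 or 4. The projective image is accordingly $\PSL_2(\bbF_5)$ or $\PGL_2(\bbF_5)$, with abelianization of order 1 or 2. In neither case can the field it cuts out contain $\zeta_5$. Theorem \ref{odd} with $p=5$ now shows that $E_L$ is modular, and (B1) completes the proof.
\end{proof}

\section{Application to modularity of elliptic curves}\label{sec_app}

We count curves as in \cite[\S 10]{AKT}. Let $\mathcal E_X$ be the set of $(a,b)\in\cO_K^2$ such that $4a^3+27b^2\ne0$ and $|\sigma(a)|<X^4$, $|\sigma(b)|<X^6$ for every $\sigma:K\to\bbC$. Let $E_{a,b}$ be the curve $y^2=x^3+ax+b$.

\begin{theorem}\label{density}
For every CM field $K$,
\[\liminf_{X\to\infty}\frac{\#\{(a,b)\in\mathcal E_X:E_{a,b}\text{ is modular}\}}{\#\mathcal E_X}>0.\]
\end{theorem}
\begin{proof}
Choose two large primes $l_1,l_2$ which split in $K(\zeta_{168})$. At each $v|3$, we ask that $j(E_{a,b})$ be non-integral. At each $v|l_1$ (resp.\ $v|l_2$), we ask for good reduction, with $\Frob_v$ of order 4 (resp.\ 3) on the 3-torsion. These are finitely many non-empty open conditions on $(a,b)\in\cO_{K_v}^2$. So they hold on a coset of a sublattice of finite index in $\cO_K^2$, and such a coset has positive density.

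An element of order 4 and an element of order 3 generate $\SL_2(\bbF_3)$, and $l_1$ is decomposed generic for the 3-torsion over $K(\zeta_{168})$. Theorem \ref{three} therefore applies to every curve in this coset.
\end{proof}

\end{document}
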